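\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\VC}{\operatorname{VC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\title{Recursive Lifting Is Optimal up to an Absolute Constant\\ in the Erd\H{o}s--Frankl--Pach Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_d(n)$ be the largest size of a $(d+1)$-uniform family on $n$ points with VC-dimension at most $d$. The Ahlswede--Khachatrian construction and its recursive liftings exceed the star by at least $\binom{n-4}{d-2}$. We show that this gain has the right order of magnitude in the whole range of the problem: there is an absolute constant $C$ such that, for every $d\ge2$ and $n\ge2d+2$,
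\[
M_d(n)\le\binom{n-1}{d}+C\binom{n-4}{d-2}.
\]
Previously this was known only with a constant depending on $d$. We also prove that the Frankl--Pach bound $\binom nd$ is not asymptotically tight when $d/n$ tends to any limit strictly between $0$ and $1/2$. The proofs use traces on random sets and an entropy inequality for common shadows.
\end{abstract}

\section{Introduction}

For $\cF\subseteq2^{[n]}$ and $X\subseteq[n]$, write $\Tr_{\cF}(X)=\{F\cap X:F\in\cF\}$. We say that $\cF$ shatters $X$ when every subset of $X$ lies in $\Tr_{\cF}(X)$, and we let $\VC(\cF)$ be the largest size of such a set $X$. The problem of Erd\H{o}s \cite{Erdos} and of Frankl and Pach \cite{FP} asks for
\[
M_d(n)=\max\left\{|\cF|:\cF\subseteq\binom{[n]}{d+1},\ \VC(\cF)\le d\right\}.
\]
If $n\le2d+1$, then any two $(d+1)$-sets meet and all of them may be taken, so the problem concerns $n\ge2d+2$. A star has $\binom{n-1}d$ members, and the upper bound of \cite{FP} is
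\begin{equation}\label{eq:FP}
M_d(n)\le\binom nd=\binom{n-1}d+\binom{n-1}{d-1}.
\end{equation}

Ahlswede and Khachatrian \cite{AK} found a family with $\binom{n-4}{d-2}$ more members than the star, and Mubayi and Zhao \cite{MZ} conjectured that it is extremal for large $n$. This is true for $d=2$, by Wang, Xu and Zhang \cite{WXZ}. For every $d\ge3$ it was disproved by Tran and Xu \cite{TX} and, independently, by Zhao and Ge. The main theorem of Zhao and Ge \cite{ZG}, obtained by recursive lifting, is
\begin{equation}\label{eq:ZG}
M_d(n)\ge\binom{n-1}d+\binom{n-4}{d-2}+M_{d-3}(n-5),
\end{equation}
and for $d\ge4$ they add the further term $2M_{d-4}(n-6)$.

The known converses to \eqref{eq:ZG} treat $d$ as fixed. Chao, Xu, Yip and Zhang \cite{CXYZ} proved that $M_d(n)-\binom{n-1}d=o(n^{d-1})$, and Yang and Yu \cite{YY} improved this to $O_d(n^{d-2})$. The dependence on $d$ is substantial: one error term in \cite{YY} is $400d^2n^{d-2}$, which exceeds $\binom nd$ unless $n>\sqrt{d!}$. In the whole range $d\ge2$, $n\ge2d+2$, Ge, Xu, Yip, Zhang and Zhao \cite{GXYZZ} proved that $M_d(n)\le\binom nd-1$. To our knowledge, when $n$ is linear in $d$ no constant-factor improvement of \eqref{eq:FP} was known.

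Our main result is a converse to \eqref{eq:ZG} for all $n$ and $d$. No construction can multiply the gain of \eqref{eq:ZG} over the star by more than an absolute constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $d\ge2$ and $n\ge2d+2$,
\[
M_d(n)\le\binom{n-1}d+C\binom{n-4}{d-2}.
\]
\end{theorem}

The ratio of $\binom{n-4}{d-2}$ to $\binom{n-1}d$ is $\frac{d(d-1)(n-d-1)}{(n-1)(n-2)(n-3)}$. Together with the lower bound of \cite{AK}, this gives a two-sided estimate.

\begin{cor}\label{cor:order}
For every $d\ge2$ and $n\ge2d+2$, with absolute implied constants,
\[
M_d(n)=\left(1+\Theta\left(\frac{d^2}{n^2}\right)\right)\binom{n-1}d.
\]
\end{cor}

Theorem \ref{thm:main} improves \eqref{eq:FP} once $n/d$ exceeds a large constant. A separate argument reaches every ratio above $2$.

\begin{theorem}\label{thm:linear}
For every $\varepsilon>0$ there is $c>0$ such that, for every $d\ge2$ and $n\ge\max\{2d+2,(2+\varepsilon)d\}$,
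\[
M_d(n)\le\binom nd-c\binom{n-1}{d-1}=\left(1-\frac{cd}n\right)\binom nd.
\]
\end{theorem}

The star shows that this saving is optimal apart from the value of $c$.

The outline of the proof of Theorem \ref{thm:main} comes from earlier work. As in \cite{CXYZ}, we sort the members by their largest missing trace. As in \cite{YY}, we choose a typical vertex and pay for conflicting pairs of members with $d$-sets outside the shadow. Two steps of that scheme depend on $d$: an application of the sunflower lemma and a double count. We replace the first by a rank bound on a random trace (Lemma \ref{lem:deep}) and the second by an entropy inequality (Lemma \ref{lem:shadow}).

Throughout, $r=d+1\ge3$, and $\cF\subseteq\binom{[n]}r$ satisfies $\VC(\cF)\le d$. We put
\[
N=\binom nr,\qquad Q=\binom n{d-2},
\]
and write $A+y$ for $A\cup\{y\}$ and $A-y$ for $A\setminus\{y\}$. An $s$-random set contains each point of $[n]$ independently with probability $s$. In Sections \ref{sec:covers} and \ref{sec:conflicts}, all implied constants are absolute.

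\section{Covers and random traces}\label{sec:covers}

We begin by describing missing traces in terms of links.

\begin{defn}
The link of $B\subseteq[n]$ is $\cF(B)=\{F\setminus B:B\subseteq F\in\cF\}$, and $\deg(B)=|\cF(B)|$. A set $Y\subseteq[n]\setminus B$ \emph{covers} $B$ if it meets every set in $\cF(B)$. The \emph{depth} of $F\in\cF$ is the least size of a set $T\subseteq F$ that covers $F\setminus T$. We write $\cF_t$ for the family of members of depth $t$.
\end{defn}

For $B\subseteq X$, the trace $B$ is missing from $\Tr_{\cF}(X)$ exactly when $X\setminus B$ covers $B$. No member is shattered, so each has a depth between $1$ and $r$. A member has depth $1$ exactly when it contains a $d$-set of degree $1$. We shall often use that a cover $Y$ of $B$ also covers $B+y$ for every $y\notin Y$.

Identify sets with their characteristic vectors, and put $x_B=\prod_{i\in B}x_i$. If $Y$ covers $B$, then the real polynomial
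\[
\chi_{B,Y}=x_B\prod_{i\in Y}(1-x_i)
\]
vanishes on $\cF$, and hence on $\Tr_{\cF}(X)$ for every $X\supseteq B\cup Y$.

The first lemma is a standard branching argument, of the kind used by Erd\H{o}s and Lov\'asz \cite{EL}. Minimal always means minimal under inclusion.

\begin{lemma}\label{lem:branch}
Let $1\le t\le r$. An $(r-t)$-set has at most $t^u$ minimal covers of size $u$. If $T$ attains the depth of $F$, then $T$ is a minimal cover of $F\setminus T$. Consequently, $|\cF_t|\le t^t\binom n{r-t}$.
\end{lemma}

\begin{proof}
Order the link. Starting from the empty set, repeatedly find the first set of the link that has not been met, and add one of its $t$ points. A minimal cover $Y$ is reached in exactly $|Y|$ steps by always choosing a point of $Y$. This proves the first assertion. If $y\in T$ and $T-y$ covered $F\setminus T$, then it would cover $(F\setminus T)+y$, and $F$ would have depth less than $|T|$.
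\end{proof}

This bound is useful only while $t$ is below a constant multiple of $n/d$. For greater depths we use linear algebra. Call $F\in\cF$ \emph{$k$-full in $X$} if $F\subseteq X$ and $F\setminus T\in\Tr_{\cF}(X)$ for every $T\subseteq F$ with $|T|<k$.

\begin{lemma}\label{lem:full}
For $1\le k\le r$ and $X\subseteq[n]$, at most $\sum_{t=k}^r\binom{|X|}{r-t}$ members are $k$-full in $X$.
\end{lemma}

\begin{proof}
For a $k$-full member $F$, define a linear functional on polynomials by
\[
h_F(f)=\sum_{T\subseteq F,\ |T|<k}(-1)^{|T|}f(F\setminus T).
\]
Suppose that $|S|>r-k$. If $S\not\subseteq F$, then $h_F(x_S)=0$. Otherwise $h_F(x_S)=\sum_{T\subseteq F\setminus S}(-1)^{|T|}$. Thus $h_F(x_S)$ equals $1$ for $S=F$ and $0$ for every other such $S$.

For each $k$-full member $G$, choose a missing trace $B$ on $G$, and let $\ell_G$ be the part of $\chi_{B,G\setminus B}$ of degree at most $r-k$. The functional $h_F$ evaluates only at sets in $\Tr_{\cF}(X)$, so $h_F(\chi_{B,G\setminus B})=0$. Hence $h_F(\ell_G)=\pm1$ if $F=G$, and $h_F(\ell_G)=0$ otherwise. The $\ell_G$ are therefore linearly independent. They are multilinear of degree at most $r-k$ in $|X|$ variables, which gives the bound.
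\end{proof}

We now show that members of depth at least $3$ may be discarded.

\begin{lemma}\label{lem:deep}
If $\rho:=r/(n-d)\le1/256$, then $\sum_{t\ge3}|\cF_t|=O(Q)$.
\end{lemma}

\begin{proof}
Put $k=\lfloor1/(64\rho)\rfloor\ge4$ and $s=16\rho$. We have $\binom n{j-1}\le\rho\binom nj$ for $j\le r$, so Lemma \ref{lem:branch} gives
\[
\sum_{3\le t<k}|\cF_t|\le Q\sum_{3\le t<k}t^3(t\rho)^{t-3}\le Q\sum_{t\ge3}t^3\,64^{3-t}=O(Q).
\]
We may now assume $r\ge k$. Then $\binom n{j-1}\ge\frac\rho4\binom nj$ for $r-2\le j\le r$, and so $\rho^3N=O(Q)$. Call a member \emph{deep} if its depth is at least $k$. It remains to show that there are $O(\rho^3N)$ deep members.

An \emph{obstruction} for a deep member $F$ is a pair $(T,Y)$ such that $T\subseteq F$, $1\le|T|<k$, and $Y\supseteq T$ is a minimal cover of $F\setminus T$. The set $Y\setminus T$ is disjoint from $F$, and it is non-empty because $F$ is deep. Let $\lambda(F)$ be the sum of $s^{|Y\setminus T|}$ over all obstructions for $F$.

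\begin{claim}\label{claim:harris}
A deep member $F$ is $k$-full in an $s$-random set $X$ with probability at least $s^re^{-2\lambda(F)}$.
\end{claim}

\begin{poc}
Suppose that $F\subseteq X$ but $F$ is not $k$-full. Take a smallest $T\subseteq F$ with $B:=F\setminus T\notin\Tr_{\cF}(X)$. Then $1\le|T|<k$, and $X\setminus B$ contains a minimal cover $Y$ of $B$. If there were a point $y\in T\setminus Y$, then $Y$ would cover $B+y$, contrary to the choice of $T$. So $(T,Y)$ is an obstruction with $Y\setminus T\subseteq X$.

The events $Y\setminus T\not\subseteq X$ are decreasing and depend only on $X\setminus F$. By the Harris inequality \cite{Harris}, decreasing events in a product space hold simultaneously with probability at least the product of their probabilities. Since $1-y\ge e^{-2y}$ for $0\le y\le1/2$, this product is at least $e^{-2\lambda(F)}$.
\end{poc}

To sum $\lambda(F)$ over all deep members, choose first $F\setminus T$, then $Y$, and then $T\subseteq Y$. Write $t=|T|$ and $j=|Y\setminus T|$. For $t<k$ we have $2ts\le1/2$ and $2t\rho\le1/32$, so Lemma \ref{lem:branch} gives
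\[
\sum_F\lambda(F)\le\sum_{1\le t<k}\rho^tN\sum_{j\ge1}(2t)^{t+j}s^j
\le N\sum_{1\le t<k}4ts\,(2t\rho)^t=O(\rho^2N).
\]
Hence $O(\rho^3N)$ deep members have $\lambda(F)>k$. Let $L$ be the number of the other deep members. Taking expectations in Lemma \ref{lem:full} and using Claim \ref{claim:harris}, we obtain
\[
Ls^re^{-2k}\le\sum_{t=k}^r\binom n{r-t}s^{r-t}\le s^rN\sum_{t\ge k}16^{-t}.
\]
As $e^2<8$, this gives $L\le2^{1-k}N=O(\rho^3N)$.
\end{proof}

\section{Conflicting pairs}\label{sec:conflicts}

The next inequality resembles the four functions theorem of Ahlswede and Daykin \cite{AD}, but it counts only intersections and unions in the two neighbouring layers. Couplings and entropy were used to prove the four functions theorem by Gozlan, Roberto, Samson and Tetali \cite{GRST}. Call two $k$-sets \emph{adjacent} if they share exactly $k-1$ points.

\begin{lemma}[Common shadows]\label{lem:shadow}
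Let $\cA=\{A_1,\dots,A_m\}$ and $\cB=\{B_1,\dots,B_m\}$ be disjoint families, each consisting of $m\ge1$ distinct $k$-sets, with $A_i$ adjacent to $B_i$ for every $i$. Let $I$ and $U$ be the numbers of distinct sets $A\cap B$ and $A\cup B$, respectively, over all adjacent pairs $(A,B)\in\cA\times\cB$. Then $IU\ge m^2$.
\end{lemma}

\begin{proof}
Consider the probability distributions on adjacent pairs $(A,B)\in\cA\times\cB$ whose two marginals are uniform. They form a compact set, which is non-empty by the hypothesis. Choose one of maximum Shannon entropy $h=H(A,B)$, and put $K=A\cap B$ and $D=A\cup B$.

Resample $A$ and $B$ independently from their conditional distributions given $K$. The marginals do not change. The new sets are distinct, because $\cA\cap\cB=\emptyset$, so they are adjacent and their intersection is still $K$. The new pair has entropy $H(K)+H(A\mid K)+H(B\mid K)$, which exceeds $h$ unless $A$ and $B$ were already independent given $K$. So they are independent given $K$. The same argument applies to $D$. Thus
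\begin{equation}\label{eq:entropy}
h=H(K)+H(A\mid K)+H(B\mid K)=H(D)+H(A\mid D)+H(B\mid D).
\end{equation}
Given $A$ and $D$, the sets $K$ and $B$ determine each other. Therefore
\[
H(K\mid A)\ge H(K\mid A,D)=H(B\mid A,D)=H(B\mid D),
\]
and it follows that
\[
h-\log m=H(B\mid A)=H(K\mid A)+H(B\mid A,K)\ge H(B\mid D)+H(B\mid K).
\]
By symmetry, $h-\log m\ge H(A\mid D)+H(A\mid K)$. Adding the two inequalities and using \eqref{eq:entropy} gives $2\log m\le H(K)+H(D)\le\log I+\log U$.
\end{proof}

Both theorems use this inequality in the following form.

\begin{lemma}\label{lem:mixed}
Let $E_1,E_1',\dots,E_m,E_m'$ be distinct $(d-1)$-sets, and let each listed set $E$ have a two-point cover $T(E)$. Suppose that $E_i$ is adjacent to $E_i'$ and $T(E_i)\cap T(E_i')=\emptyset$ for every $i$. Call a $d$-set \emph{mixed} if it has the form $D=E+y=E'+y'$, where $E,E'$ are listed sets with $T(E)\cap T(E')=\emptyset$. Then there are at least $m^2/(256Q)$ mixed sets. Moreover, if $y\notin T(E)$ and $y'\notin T(E')$, then $\deg(D)=0$.
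\end{lemma}

\begin{proof}
Colour the points red or blue uniformly at random. For some colouring, at least $m/16$ indices $i$ have $T(E_i)$ entirely red and $T(E_i')$ entirely blue. Apply Lemma \ref{lem:shadow} to these pairs. All the unions counted there are mixed, and $I\le Q$. For the last assertion, a member $D+w$ would have to meet both $T(E)$ and $T(E')$. These sets are disjoint from each other and from $D$, so this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $n\ge2d+2$, we have $Q\le16\binom{n-4}{d-2}$. It is therefore enough to prove that
\[
\Delta:=|\cF|-\binom{n-1}d\le O(Q).
\]
If $r/(n-d)>1/256$, then \eqref{eq:FP} gives $\Delta\le\binom n{d-1}=\frac{n-d+2}{d-1}Q=O(Q)$. Otherwise Lemma \ref{lem:deep} allows us to delete all members of depth at least $3$. Deleting members cannot increase any depth. So we may assume that $\cF=\cF_1\cup\cF_2$, and also that $\Delta\ge0$.

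For each $F\in\cF_2$, fix a partition $F=E_F\cup T_F$ in which $T_F$ is a two-point cover of $E_F$. By Lemma \ref{lem:branch}, each $(d-1)$-set equals $E_F$ for at most four members $F$. At least $|\cF_1|\ge\binom{n-1}d-4\binom n{d-1}$ of the $d$-sets have degree $1$, so at most $5\binom n{d-1}$ do not.

Call $F\in\cF_2$ \emph{exceptional} for a point $z\notin F$ if $\deg(E_F+z)\ne1$. A given $d$-set arises as $E_F+z$ from at most $4d$ pairs $(F,z)$. Hence we can fix a point $z$ for which the number of exceptional members is at most
\[
\frac{20d}n\binom n{d-1}\le40Q.
\]
A \emph{hole} is a $d$-set $D$ with $z\notin D$ and $D+z\notin\cF$. Counting the members through $z$ shows that
\begin{equation}\label{eq:holes}
\Delta=|\{F\in\cF:z\notin F\}|-|\{\text{holes}\}|.
\end{equation}

We assign a hole $D_F\subseteq F$ to each non-exceptional member $F$ avoiding $z$. If $F\in\cF_1$, take a $d$-subset of degree $1$. If $F\in\cF_2$, the unique member containing $E_F+z$ meets $T_F$. We can thus write $T_F=\{a_F,b_F\}$ with $E_F+z+b_F\in\cF$ and $E_F+z+a_F\notin\cF$, and we take $D_F=E_F+a_F$.

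Let $\sigma$ be the number of assigned members minus the number of holes used. Let $u$ be the number of $d$-sets of degree $0$ avoiding $z$. These are unused holes, so \eqref{eq:holes} gives
\begin{equation}\label{eq:excess}
\Delta\le40Q+\sigma-u.
\end{equation}

Suppose that $D_F=D_G=D$ with $F\ne G$. Then $\deg(D)\ge2$, so both members have depth $2$. The points $b_F,b_G$ are distinct and lie outside $D$. We have $E_F\ne E_G$, since otherwise $E_F+z$ would lie in two members. Hence $a_F,a_G$ are distinct points of $D$. It follows that $E_F$ and $E_G$ are adjacent and that $T_F\cap T_G=\emptyset$.

Pairing members that received the same hole gives at least $\sigma/2$ disjoint pairs $\{F,G\}$. Each pair shares one of its sets $E_F,E_G$ with at most six other pairs. We can therefore select $m\ge\sigma/14$ pairs whose $2m$ associated $(d-1)$-sets are distinct, and apply Lemma \ref{lem:mixed} with $T(E_F)=T_F$. All mixed sets avoid $z$. At most $4m$ of them have the form $E+y$ with $E$ listed and $y\in T(E)$, and the others have degree $0$. Thus $u\ge m^2/(256Q)-4m$, and \eqref{eq:excess} yields
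\[
\Delta\le40Q+18m-\frac{m^2}{256Q}\le(40+144^2)Q. \qedhere
\]
\end{proof}

\section{The linear range}\label{sec:linear}

Since $\binom{n-4}{d-2}\le\frac dn\binom{n-1}{d-1}$, Theorem \ref{thm:main} gives Theorem \ref{thm:linear} with $c=1/2$ whenever $n\ge2Cd$. If Theorem \ref{thm:linear} fails for some $\varepsilon$, there is thus a sequence of families with $(2+\varepsilon)d\le n<2Cd$ and
\begin{equation}\label{eq:tight}
|\cF|=(1-o(1))\binom nd.
\end{equation}
The bound $M_d(n)\le\binom nd-1$ of \cite{GXYZZ} forces $n\to\infty$. Passing to a subsequence, we may assume that $d/n\to p\in(0,1/2)$. We work with this sequence throughout the section and derive a contradiction.

Put $\mu=p/(1-p)<1$. Then $|\cF|=(\mu+o(1))N$, and $\binom n{r-t}=(\mu^t+o(1))N$ for each fixed $t$. Implied constants may now depend on any fixed parameter, and ``almost all'' means all but a proportion $o(1)$.

Given a linear order of $[n]$, call $S$ a \emph{ballot set} if $|S\cap Z|\le|Z|/2$ for every initial segment $Z$. The following lemma is a known consequence of the down-shifting of Alon \cite{Alon} and Frankl \cite{Frankl}. For the connection with ballot sets, see Anstee, R\'onyai and Sali \cite{ARS}; it was also used recently in \cite{GWXZ}.

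\begin{lemma}\label{lem:shift}
For every linear order of $[n]$ there is an injective map $F\mapsto F^*\subseteq F$ on $\cF$ with the following properties.
\begin{enumerate}
\item[(i)] For each initial segment $Z$, the family $\{G\in\cF:G\setminus Z=F\setminus Z\}$ shatters $F^*\cap Z$.
\item[(ii)] At most $\binom nd-|\cF|$ ballot $d$-sets are not of the form $F^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The down-shift at $i$ replaces each set $A\ni i$ by $A-i$, unless $A-i$ is already present. It creates no new shattered set. It makes the family closed under deleting $i$, and later shifts preserve this property. Shift once at each point, in the given order, and let $F^*$ be the final image of $F$.

The shifts at points of $Z$ act separately on each family in (i) and make it closed under deleting points of $Z$. Later shifts do not change intersections with $Z$. This proves (i). The sets of a family in (i) all meet $Z$ in the same number $m$ of points, so $|F^*\cap Z|\le\min\{m,|Z|-m\}$. Hence $F^*$ is a ballot set, and taking $Z=[n]$ gives $|F^*|\le d$. By the reflection principle there are $\binom ni-\binom n{i-1}$ ballot sets of size $i\le d$, and so $\binom nd$ in total. This proves (ii).
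\end{proof}

For $B,W\subseteq[n]$, let $P_W(B)$ be the set of points $y\notin B$ such that $W+y$ contains a set of $\cF(B)$. Under \eqref{eq:tight}, these points can be found one at a time.

\begin{lemma}\label{lem:points}
Fix $t\ge1$ and $0<\eta<1$. If $B$ is a uniformly random $(r-t)$-set and $W$ is an independent $\eta$-random set, then $|P_W(B)|\ge t$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Choose a uniformly random $d$-set $S_1$ and uniformly random distinct points $z_1,\dots,z_{t-1}\in S_1$. Independently, choose independent $\eta'$-random sets $W_1,\dots,W_t$, where $\eta'=\eta/(2t)$. Put
\[
B=S_1\setminus\{z_1,\dots,z_{t-1}\},\qquad
V=W_1\cup\dots\cup W_t\cup\{z_1,\dots,z_{t-1}\}.
\]
Then $B$ is uniform. Given $B$ and $|V\setminus B|$, the set $V\setminus B$ is uniform, and with probability $1-o(1)$ its density in $[n]\setminus B$ is at most $2\eta/3$. We can thus couple $V$ and $W$ so that $V\setminus B\subseteq W$ with probability $1-o(1)$. It suffices to show that the event $\cE=\{|P_V(B)|<t\}$ has probability $o(1)$.

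Run the following process for $j=1,\dots,t$. At step $j$ we have the $d$-set
\[
S_j=B\cup\{y_1,\dots,y_{j-1}\}\cup\{z_j,\dots,z_{t-1}\},
\]
and we put $Z_j=W_1\cup\dots\cup W_j\cup\{y_1,\dots,y_{j-1}\}$. Choose a uniformly random order in which $Z_j$ is an initial segment, and apply Lemma \ref{lem:shift}. If $S_j=F_j^*$ for some $F_j\in\cF$, define $y_j$ by $F_j=S_j+y_j$. Otherwise the process fails and stops.

Suppose that all $t$ steps succeed. The points $y_1,\dots,y_t$ are then distinct and lie outside $B$. By Lemma \ref{lem:shift}(i), some member $G$ agrees with $F_j$ outside $Z_j$ and has trace $(S_j\cap Z_j)\setminus\{y_1,\dots,y_{j-1}\}$ on $S_j\cap Z_j$. It satisfies $B\subseteq G\subseteq B\cup V\cup\{y_j\}$, so $y_j\in P_V(B)$. Hence the process always fails on $\cE$.

\begin{claim}\label{claim:ballot}
The probability that the process fails at a step where $S_j$ is a ballot set is $o(1)$.
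\end{claim}

\begin{poc}
Let $\nu_j$ be the distribution of $W_1\cup\dots\cup W_j$. We prove by induction that there are constants $C_j$ such that, for all $S$ and $Z$,
\begin{equation}\label{eq:density}
\Pr(\text{step $j$ is reached},\ S_j=S,\ Z_j=Z)\le C_j\nu_j(Z)/N.
\end{equation}
This is clear for $j=1$. Suppose it holds for some $j<t$. Given $Z_j$, the order at step $j$ is independent of $S_j$, and for each order the member $F_j$ determines $S_j$. Therefore
\[
\Pr(\text{step $j$ succeeds},\ F_j=F,\ Z_j=Z)\le C_j\nu_j(Z)/N.
\]
The first $j$ steps use only $S_1$, the points $z_1,\dots,z_{j-1}$, the sets $W_1,\dots,W_j$ and the first $j$ orders. Condition on these data. The set $S_{j+1}=F_j-z_j$ takes any given value with probability at most $1/(d-j+1)$. Independently of it, $Z_{j+1}$ is distributed as $Z_j\cup W_{j+1}$ conditioned on $y_j\in W_{j+1}$, an event of probability $\eta'$. Summing over $Z$ and over the at most $n-d$ members containing a given $d$-set, we obtain \eqref{eq:density} for $j+1$, with the additional bounded factor $(n-d)/((d-j+1)\eta')$.

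By \eqref{eq:tight} and Lemma \ref{lem:shift}(ii), in every order only $o(N)$ ballot $d$-sets cause failure. The claim now follows from \eqref{eq:density}.
\end{poc}

Now condition on $S_1$ and on all the $z_i$ and $W_i$, which together determine $\cE$. The sets $S_j$ and $Z_j$ differ from $S_1$ and $W_1\cup\dots\cup W_j$ in $O(1)$ points. So, outside an event of probability $o(1)$ determined by these data, $S_j$ has density $p+o(1)$ both in $Z_j$ and in its complement. By Bertrand's ballot theorem, applied to each of the two parts, $S_j$ is a ballot set with conditional probability at least $(1-2p)^2-o(1)$, whatever happened at earlier steps. Thus with probability at least $(1-2p)^{2t}\Pr(\cE)-o(1)$, the event $\cE$ holds and every $S_j$ reached is a ballot set. Claim \ref{claim:ballot} gives $\Pr(\cE)=o(1)$.
\end{proof}

Fix a transcendental number $s\in(\mu,1)$, and let $X$ be $s$-random. For $|B|=r-t$, define
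\[
\theta(B)=\Pr(X\setminus B\text{ covers }B),\qquad
\delta(B)=\deg(B)\Big/\binom{n-|B|}t.
\]
The average of $\delta(B)$ over all $(r-t)$-sets is $|\cF|/N=\mu+o(1)$. Call two distinct sets $B,B'$ of the same size \emph{twins} if they are both missing traces on the same $r$-set, which need not be a member. Pairs of twins are \emph{disjoint} if no set occurs in two of them.

\begin{lemma}\label{lem:equality}
For each fixed $t\ge1$, almost all $(r-t)$-sets $B$ satisfy
\[
\theta(B)=(1-\delta(B))s^t+o(1).
\]
Moreover, the maximum number $\xi$ of disjoint pairs of twins is $o(N)$.
\end{lemma}

\begin{proof}
For fixed $t$, Lemma \ref{lem:points} remains true when $\eta\to0$ sufficiently slowly. Write $[n]\setminus X=W\cup W'$, where $W$ is $\eta$-random and $W'$ is an independent $(1-s/(1-\eta))$-random set. If $X\setminus B$ covers $B$, then $W$ contains no set of $\cF(B)$, and $W'$ avoids $P_W(B)$. The first event has probability at most $1-\delta(B)+o(1)$, since $|W\setminus B|\ge t$ with probability $1-o(1)$ and a random $t$-subset of $W\setminus B$ is uniform in $\binom{[n]\setminus B}t$. By Lemma \ref{lem:points}, almost all $B$ therefore satisfy
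\begin{equation}\label{eq:upper}
\theta(B)\le(1-\delta(B))s^t+o(1).
\end{equation}

For the reverse inequality we use the polynomial proof of the Sauer--Shelah lemma; see \cite{Smolensky}. Every $S\subseteq X$ with $|S|>d$ has a missing trace $B$, and the relation $\chi_{B,S\setminus B}=0$ expresses $x_S$ on $\Tr_{\cF}(X)$ through monomials of lower degree. So evaluation maps the multilinear polynomials of degree at most $d$ in the variables of $X$ onto the space of functions on $\Tr_{\cF}(X)$.

Fix $\xi$ disjoint pairs of twins $B,B'$, each with its $r$-set $G$. Whenever $G\subseteq X$, the polynomial $\chi_{B,G\setminus B}-\chi_{B',G\setminus B'}$ has degree at most $d$ and lies in the kernel of the evaluation map. These polynomials are linearly independent, because their homogeneous parts of lowest degree are $x_B-x_{B'}$. If $\xi_X$ is their number, then $|\Tr_{\cF}(X)|+\xi_X\le\sum_{i\le d}\binom{|X|}i$. Equivalently,
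\[
|\{F\in\cF:F\subseteq X\}|+\xi_X\le|\{B\subseteq X:|B|\le d,\ X\setminus B\text{ covers }B\}|.
\]
Taking expectations and dividing by $s^rN$ gives
\begin{equation}\label{eq:sum}
\mu-o(1)+\frac\xi N\le\sum_{t=1}^r\frac1{s^tN}\sum_{|B|=r-t}\theta(B).
\end{equation}
The $t$-th term is at most $\big(\frac r{(n-d)s}\big)^t$, so for large $n$ the sum is dominated by a fixed convergent geometric series. By \eqref{eq:upper}, the $t$-th term has upper limit at most $(1-\mu)\mu^t$. These upper bounds sum to exactly $\mu$. Hence \eqref{eq:sum} forces $\xi=o(N)$, and forces each term to tend to $(1-\mu)\mu^t$. It follows that \eqref{eq:upper} is an equality up to $o(1)$ for almost all $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We use Lemma \ref{lem:equality} with $t=1$ and $t=2$. For a $d$-set $D$ we have $\theta(D)=s^{\deg(D)}$, so almost all $D$ satisfy
\[
s^{\deg(D)}=\left(1-\frac{\deg(D)}{n-d}\right)s+o(1).
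\]
Call these $d$-sets \emph{ordinary}. For large $n$, an ordinary set of degree at most $\sqrt n$ has degree $1$. Every other ordinary set has degree $(1-o(1))(n-d)$, and we call it \emph{rich}. As the average of $\delta(D)$ tends to $\mu$, a proportion $1-\mu+o(1)$ of the $d$-sets have degree $1$.

For a $(d-1)$-set $E$, the link $\cF(E)$ is a graph in which the vertex $y$ has degree $\deg(E+y)$. For almost all $E$, the set $E+y$ is ordinary for all but $o(n)$ vertices $y$. If two of these sets are rich, the corresponding vertices are both adjacent to almost every vertex, so the graph has only $o(n)$ leaves. Otherwise all but $o(n)$ vertices are leaves. Counting leaves shows that the second case holds for a proportion $1-\mu+o(1)$ of the sets $E$. For these sets $\delta(E)=o(1)$. We have thus found $\Omega(N)$ sets $E$ such that
\begin{equation}\label{eq:sparse}
\theta(E)=s^2+o(1),\quad\text{and all but $o(n)$ vertices of $\cF(E)$ are leaves.}
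\end{equation}

\begin{claim}\label{claim:graph}
There is $\gamma>0$ with the following property. If an $s$-random set of vertices is a vertex cover of a finite graph with probability within $\gamma$ of $s^2$, then the graph has a vertex cover consisting of two vertices of degree at least $3$.
\end{claim}

\begin{poc}
Otherwise take a sequence of counterexamples whose probabilities tend to $s^2$. A matching of size $m$ bounds the probability by $(1-(1-s)^2)^m$, so these graphs have vertex covers of bounded size. After passing to a subsequence, $h$ vertices of the cover have degrees tending to infinity, and deleting them leaves a fixed graph $\Gamma$ together with isolated vertices. The probabilities then tend to $s^hg(s)$, where $g(y)$ is the probability that a $y$-random set is a vertex cover of $\Gamma$.

The polynomial $g$ has integer coefficients and $s$ is transcendental, so $y^hg(y)=y^2$ identically. Since $0\le1-g(y)\le e(\Gamma)(1-y)^2$ on $[0,1]$, we have $g(1)=1$ and $g'(1)=0$. Differentiating at $1$ gives $h=2$. Hence $g=1$, so $\Gamma$ has no edges, a contradiction.
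\end{poc}

For large $n$, each set $E$ in \eqref{eq:sparse} therefore has a cover $T(E)=\{a_E,b_E\}$ with $3\le\deg(E+a_E)\le\deg(E+b_E)$. A leaf is adjacent to only one of the two vertices, so $\deg(E+a_E)\le(1/2+o(1))(n-d)$. Thus $E+a_E$ is not ordinary, and the map $E\mapsto E+a_E$ takes only $o(N)$ values. We can consequently form $\Omega(N)$ disjoint pairs $E,E'$ with $E+a_E=E'+a_{E'}$.

If $b_E=b_{E'}$, then $E$ and $E'$ are twins, so by Lemma \ref{lem:equality} this happens for only $o(N)$ pairs. In every other pair, $a_E,a_{E'}$ are distinct points of $E\cup E'$ and $b_E,b_{E'}$ are distinct points outside it, so $T(E)\cap T(E')=\emptyset$. Lemma \ref{lem:mixed} now gives $\Omega(N)$ mixed sets, and hence $\Omega(N)$ ordinary mixed sets.

Let $D=E+y=E'+y'$ be one of them. Since $\deg(D)>0$, Lemma \ref{lem:mixed} shows that $y\in T(E)$ or $y'\in T(E')$. Hence $\deg(D)\ge3$, and $D$ is rich. By \eqref{eq:sparse}, for all but $o(n)$ points $w\notin D$, the set $D+w$ is a member and both $E+w$ and $E'+w$ have degree $1$. A member contains only $r$ sets of size $d$, so $\Omega(N)$ members contain two $d$-sets of degree $1$. Each of these members gives a pair of twins, and the pairs are disjoint. This contradicts $\xi=o(N)$.
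\end{proof}

\section{Concluding remarks}

For $0<p<1/2$, let $f(p)$ be the upper limit of $M_d(n)/\binom n{d+1}$ as $n\to\infty$ and $d/n\to p$. The construction of \cite{AK} and the bound \eqref{eq:FP} give $p+p^3(1-p)\le f(p)\le p/(1-p)$. They left open whether $f(p)-p$ has order $p^2$ or $p^3$. Theorems \ref{thm:main} and \ref{thm:linear} show that
\[
f(p)=p+\Theta(p^3)\qquad\text{and}\qquad f(p)<\frac p{1-p}\quad\text{for every }0<p<\tfrac12.
\]

Our results determine the order of $M_d(n)-\binom{n-1}d$, but not its exact value or the function $f$. The constant $C$ from the proof is large, partly because of the random colouring in Lemma \ref{lem:mixed}. The limiting argument in Section \ref{sec:linear} gives no explicit value of $c$, and its use of the ballot theorem requires $p<1/2$. It would be interesting to find an explicit upper bound on $f(p)$ that is below $p/(1-p)$ throughout this interval.

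\end{document}
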